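% Claude. Autonomous unpublished manuscript
% Plain TeX

\magnification=\magstep1
\baselineskip=15pt
\parskip=4pt

\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\P{{\cal P}}
\def\Re{{\rm Re}\,}
\def\dist{{\rm dist}}
\def\stars{\bigskip\centerline{*\quad*\quad*}\medskip}

\topglue 1truein
\centerline{\bf WHICH FAMILIES OF CIRCLES TEST ANALYTICITY}
\bigskip

Suppose a Jordan curve $C_t$ moves continuously in the plane, and a continuous function $f$ has, for each $t$, a holomorphic extension from $C_t$ to the interior of $C_t$. For which motions must $f$ itself be holomorphic? This is known as the strip problem.

Agranovsky and Globevnik [AG] treated circles and rational or real-analytic functions. For continuous functions, Tumanov [T1] and Ehrenpreis [E] settled the case of a circle sliding along a line. Tumanov [T2] then allowed piecewise $C^3$ families of circles. He assumed that the end discs are disjoint, the centers form a simple regular curve, no circle lies inside another, and the center moves faster than the radius changes. Nested circles were admitted by Globevnik [G2] for one particular family, and by Agranovsky [A2] for $C^1$ chains and functions that vanish only to finite order. Beyond circles, Globevnik [G1] treated translates of a symmetric real-analytic curve. Agranovsky [A1] gave a positive answer for real-analytic functions and regular real-analytic families that surround no common point, and suggested that smoothness should be enough.

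Here we find a necessary and sufficient condition for a rectifiable family of circles to test analyticity of continuous functions. We also show that the two remaining restrictions cannot be removed. The criterion holds for Lipschitz motions and fails for every weaker modulus of continuity, even when the radius is constant. For curves other than circles the answer is negative already for $C^\infty$ families arbitrarily close to the sliding circle.

We complexify the circles as in [AG, T1], and we take from [T2] the Cauchy integrals of Lewy [L] and the use of parity. To these we add a count of sheets in the spirit of Wermer [W] and Harvey and Lawson [HL]. The first counterexample combines a Kakeya construction of the type given by Chang and Cs\"ornyei [CC] with a duality argument going back to Browder and Wermer [BW]. The second one uses quadrature domains [AS].

\stars

Let $C_t$, $\a\le t\le\b$, be circles whose centers $c(t)$ and radii $r(t)>0$ are continuous in $t$. Write $D_t$ for the open disc inside $C_t$ and put $\Omega=\bigcup D_t$. Let $\A$ be the algebra of continuous functions $f$ on $\bar\Omega$ such that every $f|_{C_t}$ has an extension $f_t$ that is continuous in $\bar D_t$ and holomorphic in $D_t$. The family {\it tests analyticity} if every $f\in\A$ is holomorphic in $\Omega$. It is {\it rectifiable} if $c$ and $r$ have bounded variation. Consider the following condition.

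\item{$(*)$} There is no closed disc $\Delta$ of radius $\rho\ge0$ such that every $\bar D_t$ contains $\Delta$ or is contained in $\Delta$, and some $\bar D_t$ contains $\Delta$ properly.
\medskip

{\bf Theorem 1.} A rectifiable family of circles tests analyticity if and only if it satisfies $(*)$.
\medskip

{\bf Theorem 2.} Let $\sigma$ be a positive nondecreasing function on $(0,1]$ such that $\sigma(h)\to0$ and $\sigma(h)/h\to\infty$ as $h\to0$. There is a path $c:[0,1]\to\C$ with $c(0)=0$, $c(1)=3$ and $|c(t)-c(s)|\le{\rm const}\cdot\sigma(|t-s|)$ such that, for the circles of radius one centered at $c(t)$, some $f\in\A$ is holomorphic in no open subset of $\Omega$.
\medskip

{\bf Theorem 3.} Let $k\ge1$ and $0<\e<1$. There exist $\delta>0$ and a $C^\infty$ function $\psi(t,\zeta)$ on $\R\times\{|\zeta|<2\}$, holomorphic in $\zeta$, with all derivatives of order at most $k$ less than $\e$ in modulus, such that
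$$f(z)=\bar z\,\sin(\pi z/\delta)$$
extends holomorphically from each of the Jordan curves $\{t+\zeta+\psi(t,\zeta):|\zeta|=1\}$, $t\in\R$.
\medskip

{\it Remarks.} For $\rho=0$ the condition $(*)$ says that $\bigcap\bar D_t=\emptyset$. If no disc of the family properly contains another, for instance if $r$ is constant, then $(*)$ says nothing more. Thus Theorem 1 contains the theorem of [T2]. It applies even when any two of the discs overlap. It also covers the family in [G2].

The family in Theorem 2 satisfies $(*)$. The image of $c$ contains a simple arc from 0 to 3, so there is also a counterexample whose centers form a simple arc. In Theorem 3 the function and the individual curves are real-analytic, and only the dependence on $t$ is not. These curves are not exact translates of one curve. We do not settle the question about translates raised in [La].

We begin with the necessity of $(*)$. Suppose $\Delta$ exists and has center $p$. If $\rho=0$, take the known example $f=(z-p)^2/(\bar z-\bar p)$, see [G1]. If $\rho>0$, take $f=0$ on $\Delta$ and $f=z-p-\rho^2/(\bar z-\bar p)$ outside $\Delta$. On $C_t$ we have
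$${1\over\bar z-\bar p}={z-c(t)\over(\bar c(t)-\bar p)(z-c(t))+r(t)^2}.$$
The right side has no pole in $\bar D_t$ if $p\in D_t$, and only a simple pole at $p$ if $p\in C_t$. Hence $f\in\A$ in both cases, and $f$ is not holomorphic in $\Omega$.

Now assume $(*)$. Parametrize the curve $(c,r)$ by arc length, so that it is Lipschitz and $(c',r')\ne0$ almost everywhere. Fix $f\in\A$ and extend it continuously to $\C$. We write $s\sim t$ if $D_s\cap D_t\ne\emptyset$ and $f_s=f_t$ on $D_s\cap D_t$. We will first show that $s\sim t$ for a set of pairs of positive measure, and then spread this relation over the family.

For $z\in\bar D_t$ put
$$w_t(z)=\bar c(t)+{r(t)^2\over z-c(t)},\qquad F(z,t)=f_t(z).$$
For $z\notin\bar D_t$ put $w_t(z)=\bar z$ and $F(z,t)=f(z)$. By the Poisson formula $F$ is continuous. The function
$$q_t(z,w)=(z-c(t))(w-\bar c(t))-\max\{r(t)^2,|z-c(t)|^2\}$$
is locally Lipschitz, and it equals $(z-c(t))(w-w_t(z))$ for $z\ne c(t)$.

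Fix $a<b$ in $[\a,\b]$ and let $U=\C\setminus(\bar D_a\cup\bar D_b)$. This is a connected open set. For $z\in U$ the map $t\mapsto w_t(z)$, $a\le t\le b$, is a closed curve $\Gamma_z$ in the Riemann sphere. It has zero area and passes through $\bar z$. The set $V=\{(z,w)\in U\times\C:w\notin\Gamma_z\}$ is open, because it is the set where $q_t\ne0$ for all $t\in[a,b]$. For $(z,w),(z,w')\in V$ and $k\ge0$ define
$$\Phi_k(z,w,w')={1\over2\pi i}\int_a^bF(z,t)^k\,d_t\log{q_t(z,w)\over q_t(z,w')}.$$

{\bf Lemma 1. \it The functions $\Phi_k$ are holomorphic.

Proof.} Holomorphy in $w,w'$ is clear. For $z\in D_t$ let $K_t(z)$ be the $t$-derivative of the logarithm. It is holomorphic in $z$, continuous up to $C_t$, and locally bounded uniformly in $t$. On the set of $t$ for which $z\notin D_t$ the quotient is constant, so its derivative vanishes almost everywhere there. Hence
$$2\pi i\,\Phi_k=\int_{\{t\in[a,b]:\,z\in D_t\}}f_t(z)^kK_t(z)\,dt.$$
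At $z=c(t)+r(t)e^{i\theta}$ let $v_t(z)=r'(t)+\Re(c'(t)e^{-i\theta})$ be the normal velocity of $C_t$. The limit of $\partial_tw_t$ from inside is $2e^{-i\theta}v_t$. Therefore along $C_t$
$$K_t(z)\,dz=2i\,g(z)v_t(z)\,|dz|,\qquad g(z)={1\over\bar z-w}-{1\over\bar z-w'}.$$
For fixed $z$ we have $v_t(z)=0$ for almost all $t$ with $z\in C_t$. So $\Phi_k$ is continuous by dominated convergence.

Let $\chi$ be a test function supported in a small disc in $U$ on which $\Phi_k(\cdot,w,w')$ is defined. By Green's formula
$$2\pi i\int\Phi_k\,\bar\partial\chi\,dA=\int_a^b\!\int_{C_t}\chi f^kg\,v_t\,|dz|\,dt=\int_a^b{d\over dt}\Big(\int_{D_t}\chi f^kg\,dA\Big)dt.$$
The last step holds because the integral of a continuous function over a disc is a $C^1$ function of the center and the radius. The result is zero, since $\chi=0$ on $D_a\cup D_b$. Weyl's lemma completes the proof.
\medskip

Here is the idea of the next step. In [T2] the loops of $\Gamma_z$ are simple, and $F$ is extended to the regions they bound. When circles are nested, $\Gamma_z$ can cross itself, and we can only expect a multivalued extension whose sheets carry signs. We count these sheets modulo 2. Unless many $f_t$ coincide, the count produces square roots of $(z-c(b))/(z-c(a))$ that cannot exist.

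A {\it divisor} is a finite sum $h=\sum m_j\delta_{x_j}$ with distinct $x_j\in\C$ and integers $m_j$. Put $\deg h=\sum m_j$ and $\|h\|=\sum|m_j|$, and let $h[\lambda]$ be the mass of $h$ at $\lambda$. We identify $h$ with the sequence $h_k=\sum m_jx_j^k$, $k\ge0$, which determines it.
\medskip

{\bf Lemma 2. \it Let $\F\subset\C$ be a countable field. Suppose two complex sequences $h$ and $h'$ satisfy the same polynomial equations over $\F$. If $h$ is a divisor, then so is $h'$. Moreover $\|h'\|=\|h\|$, and $h'[\lambda]=h[\lambda]$ for all $\lambda\in\F$.

Proof.} The rule $h_k\mapsto h_k'$ defines an embedding of the field $\F(h_0,h_1,\ldots)$ in $\C$ that fixes $\F$. Since $\C$ is algebraically closed and has uncountable transcendence degree, it extends to an embedding $\iota$ of the field obtained by adjoining the $x_j$. Then $h'=\sum m_j\delta_{\iota(x_j)}$, and the assertions follow.
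\medskip

Let $h=(h_k)$ be a sequence of holomorphic functions on a domain in $\C^n$. At almost every point, the only polynomial equations over $\Q(\lambda)$ that $h$ satisfies are those that hold identically. Lemma 2 thus gives the following alternative.

\item{(Z)} The sequence $h$ is a divisor either almost everywhere or almost nowhere. In the first case $\|h\|$ is constant almost everywhere, and so is $h[\lambda]$ for each fixed $\lambda$.

We will also use the theorems of Fatou and of Luzin and Privalov, see [P]. In a Jordan domain with rectifiable boundary, a bounded holomorphic function has angular limits almost everywhere, and a holomorphic function with angular limit zero on a set of positive length vanishes identically.
\medskip

{\bf Lemma 3. \it Let $\gamma:[a,b]\to\C$ be a closed Lipschitz curve and let $\varphi$ be continuous on $[a,b]$. Assume that the set $\{t:\varphi(t)=\lambda,\ \gamma'(t)\ne0\}$ is null for every $\lambda$. Suppose the sequence $S(w,w')$ with terms
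$$S_k(w,w')={1\over2\pi i}\int_a^b\varphi^k\Big({1\over\gamma-w}-{1\over\gamma-w'}\Big)d\gamma$$
is a divisor for a set of pairs $(w,w')$ of positive measure. Then there are divisors $T(w)$, unique up to a null set of $w\in\C$, such that $S(w,w')=T(w)-T(w')$ almost everywhere and, for each $\lambda$, $T(w)[\lambda]=0$ for almost all $w$. Moreover $\|S(w,w')\|=\|T(w)\|+\|T(w')\|$ almost everywhere.

Proof.} Let $\Gamma$ be the image of $\gamma$. Call $\xi\in\Gamma\setminus\{\gamma(a)\}$ regular if it has finitely many preimages $t_1,\ldots,t_l$ and the derivatives $\gamma'(t_i)$ exist, are nonzero and are parallel. Almost all points of $\Gamma$, with respect to length, are regular. Near a regular point, a closed sector that avoids the tangent misses $\Gamma\setminus\{\xi\}$. So each side of the tangent determines a component of $\C\setminus\Gamma$.

Call two components $G,G'$ adjacent if the set $\Xi$ of regular points having $G$ on one side and $G'$ on the other has positive length. Any two components are joined by a chain of adjacent ones. Indeed, almost every line in a given direction meets $\Gamma$ transversally in finitely many regular points, and it misses the countably many null sets $\Xi$. Also, $\Xi$ is covered by the boundaries of countably many Lipschitz subdomains of $G$ formed by unions of sectors, and likewise for $G'$. So the two boundary theorems apply on $\Xi$ from either side.

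By Fubini's theorem and (Z), there is $w_0$ such that $h(w)=S(w,w_0)$ is a divisor almost everywhere in some component $G$. Since $h_k(w)=O(M^k)$ with $M=\max|\varphi|$, these divisors are supported in $\{|\lambda|\le M\}$. Hence $|h_k|\le\|h\|M^k$, and each $h_k$ is bounded in $G$. If $G'$ is adjacent to $G$, then $h$ has angular limits $h^-(\xi)$ from $G$ at almost all $\xi\in\Xi$.

As $\eta\to0$ nontangentially on one side at a regular point $\xi$, the kernel
$${\gamma'\over\gamma-\xi-\eta}-{\gamma'\over\gamma-\xi+\eta}$$
is $O(|\eta|/(|t-t_i|+|\eta|)^2)$ near $t_i$ and tends to zero away from the $t_i$. Its integral over a small interval around $t_i$ is the increment of a logarithm and tends to $\pm2\pi i$. Since $\varphi$ is continuous, the angular limits $h^+(\xi)$ from $G'$ also exist, and
$$h^+(\xi)=h^-(\xi)+\sum_i\pm\,\delta_{\varphi(t_i)}.\eqno(1)$$

Fix $\lambda$. By the Luzin--Privalov theorem, for almost all $\xi\in\Xi$ the sequence $h^-(\xi)$ satisfies exactly those polynomial equations over $\Q(\lambda)$ that hold identically in $G$. The same is true of $h^+(\xi)$ and $G'$. By hypothesis, $\varphi(t_i)\ne\lambda$ for all $i$ at almost all $\xi$. Now Lemma 2 and (1) show that $h$ is a divisor almost everywhere in $G'$, with the same mass at $\lambda$ as in $G$.

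Going along chains, we see that $h(w)$ is a divisor for almost all $w\in\C$, and that $h(w)[\lambda]$ equals a constant $m[\lambda]$ almost everywhere. These constants form a divisor $m$, because any finite sum of the $|m[\lambda]|$ is at most the value of $\|h\|$ in $G$. Put $T(w)=h(w)-m$.

Two such families differ by a constant divisor with no mass at any point, which proves uniqueness. For fixed $w$, the supports of $T(w)$ and $T(w')$ are disjoint for almost all $w'$. This gives the last assertion.
\medskip

{\bf Lemma 4. \it The pairs $(s,t)$ with $s\sim t$ form a set of positive measure.

Proof.} Suppose they form a null set. Then the triples $(z,s,t)$ with $z\in D_s\cap D_t$ and $f_s(z)=f_t(z)$ form a null set too. So for almost every $z$, all the sets $\{t:z\in D_t,\ f_t(z)=\lambda\}$ are null. The curve of centers has zero area. Hence for almost every $z\in U$ the functions $\gamma(t)=w_t(z)$ and $\varphi(t)=F(z,t)$ satisfy the assumptions in the first two sentences of Lemma 3, and $S=\Phi(z,\cdot,\cdot)$. Call such a point $z$ {\it good} if the conclusion of Lemma 3 holds, and denote the resulting divisors by $T(z,w)$.

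Every point of $U$ lies in a disc $B$ such that $B\times B'\subset V$ for some disc $B'$. By Lemma 1 we can apply (Z) to $\Phi$ on $B\times B'\times B'$. Together with Lemma 3, this shows that either almost all or almost no points of $B$ are good. For large $z$ we have $\Phi=0$, so $z$ is good and $T=0$. Since $U$ is connected, almost all $z\in U$ are good.

Furthermore, $\|T(z,w)\|+\|T(z,w')\|=\|\Phi(z,w,w')\|$ is constant almost everywhere on $B\times B'\times B'$. So $\|T\|$ is constant almost everywhere on $B\times B'$, and hence so is the parity of $\deg T$.

The function $L(z,w)=\int_a^bd_t\log q_t(z,w)$ is continuous on $V$. For good $z$ and almost all $w,w'$,
$$L(z,w)-L(z,w')=2\pi i\,\Phi_0=2\pi i\,(\deg T(z,w)-\deg T(z,w')).$$
Therefore
$$\Psi_{ab}(z)=(-1)^{\deg T(z,w)}e^{L(z,w)/2}$$
has the same value for almost all $w$. Taking $w\in B'$, we see that $\Psi_{ab}$ agrees almost everywhere with a continuous function on $U$, which we denote by the same letter. It satisfies
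$$\Psi_{ab}(z)^2={q_b(z,w)\over q_a(z,w)}={z-c(b)\over z-c(a)},\qquad\Psi_{ab}(\infty)=1.\eqno(2)$$
The function $L$ is additive with respect to the interval $[a,b]$. By the uniqueness in Lemma 3, so is $T$. Thus for $t_1<t_2<t_3$ we have, outside the three closed discs $\bar D_{t_j}$,
$$\Psi_{t_1t_3}=\Psi_{t_1t_2}\Psi_{t_2t_3}.\eqno(3)$$

If $\bar D_a$ and $\bar D_b$ were disjoint, the quotient in (2) would have winding number $-1$ around $\bar D_a$, and so it would have no continuous square root. Hence any two of the closed discs meet. Then the segment $[c(a),c(b)]$ lies in $\bar D_a\cup\bar D_b$, and $\Psi_{ab}$ is the principal square root.

Let $z_0$ minimize $\max_t(|z-c(t)|-r(t))$. The minimum is positive because $\bigcap\bar D_t=\emptyset$. The point $z_0$ lies in the convex hull of the centers at which the maximum is attained, since otherwise a small step toward this hull would lower the maximum. By Carath\'eodory's theorem, $z_0$ lies in a triangle with vertices $c(t_1),c(t_2),c(t_3)$, where $z_0\notin\bar D_{t_j}$. The sides are covered by these discs, so $z_0$ is an interior point. The oriented angles that the sides subtend at $z_0$ add up to $\pm2\pi$. So the two sides of (3) have opposite signs at $z_0$, a contradiction.
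\medskip

We now spread the relation $\sim$. Let $P$ be the open set of those $t\in[\a,\b]$ that have a neighborhood in which $s\sim s'$ for all $s,s'$. Let $O$ be the largest open set in which $f$ is holomorphic. Say that two circles {\it cross} if they have exactly two common points. We need three observations.

\item{(i)} If no circle of the family crosses $C_u$, then $D_t\subset D_u$ for all $t$.

\item{(ii)} If $C_t$ meets $O$, then $t\in P$.

\item{(iii)} If the open interval between $s$ and $t$ lies in $P$, then $f=f_s$ on $D_s\setminus\bar D_t$. In particular $D_s\setminus\bar D_t\subset O$.

For (i), each $D_t$ is either nested with $D_u$ or disjoint from it. Both conditions are closed in $t$, so the first always holds, and we apply $(*)$ to $\Delta=\bar D_u$. For (ii), take a disc $B\subset O$ centered on $C_t$. For $s$ near $t$, the function $f_s-f$ vanishes on the arc $B\cap C_s$, hence on $B\cap D_s$. For (iii), move $\tau$ from $s$ toward $t$ until $C_\tau$ first passes through the given point $z$. The value $f_\tau(z)$ stays constant and ends up equal to $f(z)$.
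\medskip

{\bf Lemma 5. \it The set $P$ is not empty.

Proof.} By Lemma 4 there is $s$ such that $E=\{t:t\sim s\}$ has positive measure. Let $E_0\subset E$ consist of the density points at which $(c',r')$ exists and is nonzero. If $t_0\in E_0$, then $t\sim t_0$ for all $t\in E$ close to $t_0$, and $v_{t_0}$ has at most two zeros on $C_{t_0}$.

Suppose some $C_u$ crosses $C_{t_0}$ at a point where $v_{t_0}\ne0$. The nearby point $p(t)\in C_t\cap C_u$ is Lipschitz in $t$, and $p'(t_0)\ne0$. Since $t_0$ is a density point, the points $p(t)$, $t\in E$, cover a subset of $C_u\cap D_{t_0}$ of positive length, even if $t$ is kept close to $t_0$. At these points $f_u=f=f_t=f_{t_0}$. Boundary uniqueness in $D_u\cap D_{t_0}$ gives $u\sim t_0$. The same holds for all parameters near $u$, so $u\in P$.

Suppose now that no such pair $t_0,u$ exists, and take $t_0\in E_0$. Some circle crosses $C_{t_0}$, since otherwise (i) would force $c'(t_0)=r'(t_0)=0$. The two crossing points $p,p'$ are the zeros of $v_{t_0}$. So $|c'(t_0)|>|r'(t_0)|$, and $C_{t_1}$ crosses $C_{t_0}$ for some nearby $t_1\in E_0$. It does so at $p,p'$, which are therefore also the zeros of $v_{t_1}$.

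Thus every circle of the family that crosses $C_{t_0}$ or $C_{t_1}$ passes through $p,p'$. Conversely, a circle through $p,p'$ crosses one of these two, and so do all circles close to it. Hence the set of $t$ with $p,p'\in C_t$ is open and closed. This contradicts $\bigcap\bar D_t=\emptyset$.
\medskip

{\bf Lemma 6. \it $P=[\a,\b]$.

Proof.} Otherwise some component $J$ of $P$ has an end point $u\notin P$. Write $C=C_u$ and $D=D_u$. By (ii), $C\cap O=\emptyset$. For $C_t\ne C$ put
$$A_t=C\cap D_t,\qquad N_t=(D_t\setminus\bar D)\cup(D\setminus\bar D_t),$$
where $A_t$ is considered up to a finite set. Fix $s\in J$ close to $u$ with $C_s\ne C$. Then $N_s\subset O$ by (iii). At each point of $C\setminus C_s$ the set $N_s$ contains a one-sided neighborhood, which is outside $C$ on $A_s$ and inside $C$ elsewhere. So any circle that crosses $C$ at a point not in $C_s$ meets $N_s$.

Let $I$ be a component of $\{t:C_t\ne C\}$. On $I$ the set $A_t$ is continuous in measure. It is constant on each component of $I\cap P$, by (iii) and because $C\cap O=\emptyset$. For $t\in I\setminus P$ the circle $C_t$ misses $N_s$ by (ii), which leaves at most four possibilities for $A_t$. So $A_t$ takes countably many values on $I$, and hence it is a constant $A_I$.

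The interval $I$ has an end point $u'$ with $C_{u'}=C$. We claim that
$$\hbox{if $C_t$ meets $N_s$ for all $t\in I$ near $u'$, then $A_I=A_s$.}\eqno(4)$$
Indeed, these $t$ are in $P$, so $N_t\subset O$ by (iii). If $A_t\ne A_s$, then $O$ borders some arc of $C$ from both sides. By Morera's theorem this arc lies in $O$, which is impossible.

If the circles of $I$ cross $C$ at a point not in $C_s$, then (4) applies and gives a contradiction. Thus every circle of the family that crosses $C$ does so at the points of $C\cap C_s$.

Suppose $C_s$ crosses $C$. Then $N_s$ borders $C$ from inside along one arc and from outside along another. So it meets all circles that are close to $C$, differ from $C$ and do not cross $C$. By (4), the circles of every $I$ must then cross $C$. Hence the whole family passes through $C\cap C_s$, contrary to $(*)$.

Therefore $C_s$ does not cross $C$, and then no circle of the family does. By (i), all $D_t\subset D$. By (iii), $f=f_u$ on $N_s=D\setminus\bar D_s$. For $t$ near $u$, either $C_t=C$ or $C_t$ has an arc in $N_s$. In both cases $f_t=f_u$ on $D_t$. So $u\in P$, a contradiction.
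\medskip

Every $z\in D_s$ lies outside some $\bar D_t$. By Lemma 6 and (iii), $f(z)=f_s(z)$. This completes the proof of Theorem 1.

\stars

For Theorem 2 we look for a motion in which almost every point of each circle determines the center of that circle. The next lemma is a linear form of the translation theorem of [CC]. We include a proof, which follows their Venetian blind scheme and uses a sawtooth of the kind found in [K].

Put $\pi_\theta(p)=\Re(pe^{-i\theta})$. The {\it width} of a compact set $B$ in the $(\theta,x)$-plane is the supremum of the measures of its slices $\{x:(\theta,x)\in B\}$. Width is subadditive. By compactness, a set of width less than $\eta$ has a compact neighborhood of width less than $\eta$.
\medskip

{\bf Lemma 7. \it Let $S$ be a segment and let $\e,\eta>0$. There are a polygonal path $\Pi$ joining the ends of $S$ and a compact set $B$ of width less than $\eta$ with the following property. For every $p\in\Pi$ we have $(\theta,\pi_\theta p)\in B$ for all $\theta\in[0,\pi]$ outside a set of measure at most $\e$.

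Proof.} Assume $\e<1$. Divide $[0,\pi]$ into closed intervals of equal length $\kappa$, where $4\tan\kappa\le\sin(\e/4)$. Let $J=[\theta_0,\theta_0+\kappa]$ be one of them. We first modify a segment $S$ parallel to $ie^{i\theta_0}$. After a rotation and a dilation, $S=[0,i]$ and $\theta_0=0$. Put
$$y(x)=-{\tan\kappa\over N}\sum_{k=1}^N2^{-k}\{2^kx\},\qquad0\le x\le1,$$
where the braces denote the fractional part. Consider the path $y(x)+ix$ with its jumps filled by horizontal segments. It joins $0$ to $i$ and tends to $S$ as $N\to\infty$. Call the horizontal segments {\it bad} and the others {\it good}. Since $y$ has slope $-\tan\kappa$ and only jumps upward, the bad segments have total length $\tan\kappa$.

Put $d=N^{-1}\tan\kappa$. Given $\theta\in J$, choose $0\le k\le N$ with $|\tan\theta-kd|\le d$. On each of the $2^k$ dyadic intervals of length $2^{-k}$, the function $y(x)+x\tan\theta$ oscillates by at most $2d\cdot2^{-k}$. So for every $\theta\in J$, the union of the good segments has $\pi_\theta$-image of measure at most $2d$.

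Now let $\Theta$ be a union of intervals of the partition. We prove the lemma with $\Theta$ in place of $[0,\pi]$, for all $S$ and $\eta$, and with $\Pi$ in the $\eta$-neighborhood of $S$. We use induction on the number of intervals. There is nothing to prove if $|\Theta|\le\e$.

Otherwise $\Theta$ contains intervals $J_1,J_2$ whose left ends $\theta_1,\theta_2$ satisfy $|\sin(\theta_1-\theta_2)|\ge\sin(\e/4)$. Replace $S$ by a fine zigzag with sides parallel to $ie^{i\theta_1}$ and $ie^{i\theta_2}$ and total length at most $2|S|/\sin(\e/4)$. Modify each side as above. The bad segments have total length at most $|S|/2$. Repeat the whole procedure on them finitely many times, taking the zigzags fine and $N$ large each time.

We get a path $G_0\cup G_1\cup G_2$ as close to $S$ as we like. Here $G_0$ has small length, and for $j=1,2$ the set $\pi_\theta(G_j)$ has small measure uniformly in $\theta\in J_j$. So the points $(\theta,\pi_\theta p)$ with $(p,\theta)$ in $G_0\times[0,\pi]$, $G_1\times J_1$ or $G_2\times J_2$ have a compact neighborhood $B'$ of width less than $\eta/2$.

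Apply the induction hypothesis to each segment of $G_j$, $j=1,2$, with the interval $J_j$ removed from $\Theta$. Keep each new path so close to its segment that $(\theta,\pi_\theta p)\in B'$ still holds for $\theta\in J_j$. Make the widths of the new sets add up to less than $\eta/2$. The union of these sets and $B'$ is the required set $B$.
\medskip

Let $C(p)$ denote the circle of radius one centered at $p$.
\medskip

{\bf Lemma 8. \it Let $\eta>0$, and let $S$ be the segment $p_0+tv$, $0\le t\le1$. There is a continuous piecewise linear function $g$ of period 1 with $g(0)=0$ such that for every large integer $n$ the following holds. There is a continuous $\chi:\C\to[0,1]$ for which the set $C(p)\cap\{\chi\ne1\}$ has length less than $\eta$ whenever $p$ lies on the path $p_0+tv+g(nt)/n$, and the set $C(p)\cap\{\chi\ne0\}$ has length less than $\eta$ whenever $\dist(p,S)\ge\eta$.

Proof.} Apply Lemma 7 to $[0,v]$ with $\e=\eta/3$, and write the path $\Pi$ as $tv+g(t)$. Extend $B$ to all $\theta$ modulo $2\pi$ by the symmetry $(\theta,x)\mapsto(\theta+\pi,-x)$. Choose compact sets $B\subset B_1\subset B_2\subset B_3$, each in the interior of the next, all of width less than a number $\eta'$ to be fixed below. For $0\le j<n$ put $p_j=p_0+jv/n$ and
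$$E_{j,l}=\{p_j+(1+x/n)e^{i\theta}:(\theta,x)\in B_l\}.$$
Let $\chi=1$ on $\bigcup_jE_{j,1}$ and $\chi=0$ outside $\bigcup_jE_{j,2}$.

A point of the new path has the form $p_j+p/n$ with $p\in\Pi$. In polar coordinates about $p_j$, the circle $C(p_j+p/n)$ has radius $1+\pi_\theta(p)/n+O(n^{-2})$. This gives the first assertion.

Let $\dist(p,S)\ge\eta$, and fix $0<\delta<\eta$. Each $E_{j,2}$ lies in an annulus of thickness $O(1/n)$ around $C(p_j)$. If $|p-p_j|\le2-\delta$, then $C(p)$ crosses this annulus in two arcs at an angle bounded below in terms of $\delta$. On each arc $\theta$ changes by $O(1/n)$, so the values of $x$ at the points of $E_{j,2}$ lie in a single slice of $B_3$. Hence $C(p)\cap E_{j,2}$ has length at most $K_\delta\eta'/n$, where $K_\delta$ depends only on $\delta$.

If $|p-p_j|\ge2+\delta$, then $C(p)$ misses $E_{j,2}$. The remaining points $p_j$ lie in at most two subsegments of $S$ of length $O(\sqrt\delta)$. For these, $C(p)\cap E_{j,2}$ lies within $O(\sqrt\delta)$ of $(p+p_j)/2$. The total length is therefore at most $K_\delta\eta'+O(\sqrt\delta)$, with an absolute constant in the second term. It remains to choose $\delta$, then $\eta'$, and then $n$.
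\medskip

Let $\P$ be the closure of the set of piecewise linear paths from $0$ to $3$ with respect to $\sup|c(t)-c(s)|/\sigma(|t-s|)$. It is a complete metric space. Let $\P_\e$ consist of the paths $c\in\P$ for which there is a continuous $\xi:\C\to\C$ with
$$\int_0^{2\pi}|\xi(c(t)+e^{i\theta})-c(t)|\,d\theta<\e\qquad\hbox{for all }t.\eqno(5)$$
This set is open. We show that it is dense.

Take a polygonal path without constant pieces and divide it into segments $S_1,\ldots,S_m$ of length less than $\delta$. Modify each segment by Lemma 8, obtaining functions $\chi_i$. As $n\to\infty$, the perturbation is $O(1/n)$ and its Lipschitz constant stays bounded. Since $\sigma(h)/h\to\infty$, it tends to zero in the metric of $\P$. Choose $a_i\in S_i$ and put
$$\xi={\sum a_i\chi_i\over\max\{1,\sum\chi_i\}}.$$
Then $|\xi|\le\max|a_i|$. Let $p$ lie on the new path. Outside a subset of $C(p)$ of length $(m+1)\eta$, the function $\xi$ is a convex combination of those $a_i$ for which $\dist(p,S_i)<\eta$. So (5) holds if first $\delta$ and then $\eta$ are small.

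By Baire's theorem there is a path $c$ that lies in $\P_\e$ for all $\e=2^{-n}$. Let $\xi_n$ be the corresponding functions and let $K=c([0,1])$. Put $Y=K\times\{|\zeta|=1\}$, and define $Z:Y\to\bar\Omega$ by $Z(p,\zeta)=p+\zeta$. This map is onto, because the end discs are disjoint. By (5), the Borel set
$$Y_0=\{(p,\zeta)\in Y:\xi_n(p+\zeta)\to p\}$$
has full length in every circle $\{p\}\times\{|\zeta|=1\}$. The map $Z$ is injective on $Y_0$ and has a Borel inverse there.

Let $\B\subset C(Y)$ consist of the functions that belong to the disc algebra in $\zeta$ for each $p$. Then $\A=\{f:f\circ Z\in\B\}$. Let $\mu\in\B^\perp$, and disintegrate $\mu$ over $K$. Almost all the fiber measures annihilate $\zeta^k$ for $k\ge0$, so they are absolutely continuous by the F. and M. Riesz theorem. Hence $\mu$ is carried by $Y_0$.

It follows that $Z_*$ is an isometry on $\B^\perp$, and that $Z_*\mu$ is real only if $\mu$ is real. The unit ball of $Z_*\B^\perp$ is therefore weak-star compact. By the Krein--\v Smulian theorem $Z_*\B^\perp$ is weak-star closed, so it equals $\A^\perp$.

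A real measure in $\B^\perp$ annihilates all functions $g(p)\zeta^k$ with $g\in C(K)$ and $k$ any integer, so it is zero. Thus $\A^\perp$ contains no nonzero real measure. In other words, the real parts of functions in $\A$ are dense among the real continuous functions on $\bar\Omega$. They cannot all be harmonic in a given disc in $\Omega$. So the functions holomorphic in that disc form a proper closed subspace of $\A$. Applying Baire's theorem to a countable basis of discs, we obtain Theorem 2.

\stars

The idea behind Theorem 3 can be seen in a formula. For small $\delta>0$ and $0\le s\le1$, the map
$$\phi(\zeta)=(1-s)\zeta+s\,{(1-\delta^2)\zeta\over1-\delta\zeta}$$
is univalent in the closed unit disc and fixes $0$ and $\delta$. As $s$ goes from 0 to 1, the image of the unit circle moves from $C(0)$ to $C(\delta)$. On each of these curves $\bar z$ extends meromorphically, with at most simple poles at $0$ and $\delta$. The factor $\sin(\pi z/\delta)$ removes the poles, and the step can be repeated from $C(\delta)$ to $C(2\delta)$, and so on. We now make such a motion smooth.

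Let $L_0,\ldots,L_k$ be the Lagrange interpolation polynomials for the nodes $0,\ldots,k$, and put $L_m=0$ for other $m$. Take a real $\chi\in C_0^\infty(\R)$ with $\sum_i\chi(\tau-i)=1$. The functions $\lambda_j(\tau)=\sum_i\chi(\tau-i)L_{j-i}(\tau-i)$ are the integer translates of one smooth function with compact support. They satisfy
$$\sum_j\lambda_j(\tau)=1,\qquad\sum_j\lambda_j(\tau)(j-\tau)^n=0\quad(1\le n\le k).\eqno(6)$$

For $|\tau|\le2$ only finitely many $\lambda_j$ occur. For these indices consider the system
$$\sum_i\lambda_i(\tau){x_j\over1-\delta^2x_ix_j}=j-\tau.\eqno(7)$$
At $\delta=0$ it has the solution $x_j=j-\tau$, and the Jacobian matrix is the identity. For small $\delta$ the implicit function theorem gives a unique nearby real solution, smooth in $(\delta,\tau)$. By (6), the values $x_j=j-\tau$ satisfy (7) up to $O(\delta^{2k+2})$. So the true solution differs from them by $\delta^{2k+2}$ times a smooth function of $(\delta,\tau)$. Put $t=\delta\tau$ and
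$$\phi_t(\zeta)=t+\sum_j\lambda_j(\tau){\zeta\over1-\delta x_j\zeta}=t+\zeta+\psi(t,\zeta).$$

The unknowns $x_j$ with $\lambda_j(\tau)\ne0$ solve a closed subsystem of (7). This subsystem is invariant under the shift $(j,\tau)\mapsto(j+1,\tau+1)$. By uniqueness, $\psi$ extends to all $t\in\R$ as a smooth function of period $\delta$. We have
$$\psi=\sum_{n\ge1}\delta^n\zeta^{n+1}\sum_j\lambda_jx_j^n.$$
By (6), this is $\delta^{k+1}$ times a smooth function of $(\delta,\tau,\zeta)$ for $|\zeta|\le2$. Hence all derivatives of $\psi$ in $(t,\zeta)$ of order at most $k$ are $O(\delta)$. For small $\delta$ they are less than $\e$, and then $\phi_t$ is univalent for $|\zeta|<2$.

Equation (7) says that $\phi_t(\delta x_j)=j\delta$. For $|\zeta|=1$ we have
$$f(\phi_t(\zeta))=\Big(t+\sum_j{\lambda_j(\tau)\over\zeta-\delta x_j}\Big)\sin{\pi\phi_t(\zeta)\over\delta}.$$
The sine vanishes at every point $\delta x_j$, so the right side is holomorphic in the closed unit disc. By periodicity the same holds for all $t\in\R$. This proves Theorem 3.

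\beginsection References

\frenchspacing

\item{[A1]} M. Agranovsky, Propagation of boundary CR foliations and Morera type theorems for manifolds with attached analytic discs, {\sl Adv. Math. \bf 211} (2007), 284--326.

\item{[A2]} M. Agranovsky, Characterization of polyanalytic functions by meromorphic extensions into chains of circles, arXiv:0910.3578.

\item{[AG]} M. Agranovsky and J. Globevnik, Analyticity on circles for rational and real analytic functions of two real variables, {\sl J. Analyse Math. \bf 91} (2003), 31--65.

\item{[AS]} D. Aharonov and H. S. Shapiro, Domains on which analytic functions satisfy quadrature identities, {\sl J. Analyse Math. \bf 30} (1976), 39--73.

\item{[BW]} A. Browder and J. Wermer, Some algebras of functions on an arc, {\sl J. Math. Mech. \bf 12} (1963), 119--130.

\item{[CC]} A. Chang and M. Cs\"ornyei, The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets, arXiv:1609.01649.

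\item{[E]} L. Ehrenpreis, {\sl The Universality of the Radon Transform}, Oxford Univ. Press (2003).

\item{[G1]} J. Globevnik, Analyticity on translates of a Jordan curve, {\sl Trans. Amer. Math. Soc. \bf 359} (2007), 5555--5565.

\item{[G2]} J. Globevnik, Analyticity of functions analytic on circles, arXiv:0906.1295.

\item{[HL]} F. R. Harvey and H. B. Lawson, On boundaries of complex analytic varieties, I, {\sl Ann. Math. \bf 102} (1975), 223--290.

\item{[K]} U. Keich, On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$, {\sl Bull. London Math. Soc. \bf 31} (1999), 213--221.

\item{[La]} M. G. Lawrence, Bergman--Szeg\H o asymptotic formulas and the strip problem, arXiv:2209.01323.

\item{[L]} H. Lewy, On the local character of the solutions of an atypical linear differential equation in three variables and a related theorem for regular functions of two complex variables, {\sl Ann. Math. \bf 64} (1956), 514--522.

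\item{[P]} Ch. Pommerenke, {\sl Boundary Behaviour of Conformal Maps}, Springer (1992).

\item{[T1]} A. Tumanov, A Morera type theorem in the strip, {\sl Math. Res. Lett. \bf 11} (2004), 23--29.

\item{[T2]} A. Tumanov, Testing analyticity on circles, {\sl Amer. J. Math. \bf 129} (2007), 785--790.

\item{[W]} J. Wermer, The hull of a curve in $\C^n$, {\sl Ann. Math. \bf 68} (1958), 550--561.

\bye
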